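# Lattice orbits and norm-ball averages without orthogonality or dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be an $S$-arithmetic lattice in $G$, or any lattice in a real semisimple algebraic group $G$. Let $H\subset G$ be an algebraic subgroup without rational characters. We prove that averages over norm balls of $H$ converge at every point of $G/\Gamma$, and that every $\Gamma$-orbit in $H\backslash G$ has a limiting distribution. At finite places the radii must be split into finitely many classes. We identify the limits. This removes from Guilloux's theorem both hypotheses on the norm and the hypothesis on dominant subgroups.

## 1. Introduction

### Setting

We treat two cases.

- **(A)** $K$ is a number field, $S$ is a finite set of places containing the archimedean ones, and $\mathbf G$ is a connected linear algebraic $K$-group. We put $G_v=\mathbf G(K_v)$ and $G=\prod_{v\in S}G_v$. The lattice $\Gamma\subset G$ is commensurable with $\mathbf G(\mathcal O_S)$.
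- **(B)** $S=\{\infty\}$, $G$ is the group of real points of a connected semisimple $\mathbb R$-group, and $\Gamma$ is any lattice.

Put $X=G/\Gamma$. By restriction of scalars, regard $G_v$ as an algebraic group over $k_v=\mathbb R$ or $\mathbb Q_p$.

Let $H=\prod H_v$, where $H_v$ has finite index in the $k_v$-points of a connected algebraic subgroup $\mathbf H_v$ of $G_v$ **with no nontrivial $k_v$-character**. This includes all semidirect products of a semisimple group and a unipotent group. The group $H$ is unimodular, with Haar measure $m_H$.

Let $\rho_v$ be a rational representation of $G_v$ in a matrix algebra $E_v$. Let $\|\cdot\|_v$ be **any** norm on $E_v$, ultrametric if $v$ is finite. Assume that $\|\rho_v(\cdot)\|_v$ is proper. For $T=(T_v)$ put
$$G_T=\{g:\|\rho_v(g_v)\|_v<T_v\text{ for all }v\},\qquad H_T=H\cap G_T,\qquad \Gamma_T=\Gamma\cap G_T.$$
We write $T\to\infty$ for $\min_v T_v\to\infty$.

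### Previous results

After work on special cases [Le, Go, LP], two general theorems describe individual dense orbits.

- Gorodnik and Weiss [GW] treat real connected semisimple $H$ and arbitrary norms, provided $H$ is *balanced*. They show that $H_T$ can fail to equidistribute without this condition.
- Guilloux [Gu] treats $S$-arithmetic lattices and semidirect products $H$ of a semisimple and a unipotent group, with equal radii. He makes three assumptions:
  1. *Orthogonality:* the norm of an element of $H$ is an increasing function of the norms of its semisimple and unipotent components.
  2. The norms are $\ell^n$-norms with $n$ an integer, or maximum norms.
  3. $N\Gamma$ is dense for every *dominant* normal subgroup $N$ of $H$. Dominant means that $m_H(C(N\cap G_T))/m_H(H_T)\not\to0$ for some compact $C\subset H$.

Guilloux leaves open whether orthogonality is necessary.

Later, Gorodnik and Nevo [GN] treated general real algebraic stabilizers, but only for almost every orbit. Bersudsky and Xing [BX] treated a family of non-algebraic stabilizers for the Hilbert–Schmidt norm. Lin and Sarkar [LS] obtained rates for certain semisimple stabilizers. Equidistribution in $G/\Gamma$ is also known for real polynomial trajectories [Sh] and for non-contracting curves definable in polynomially bounded o-minimal structures [BSX].

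### The new result

Let $N\subset G$ be generated by one-parameter unipotent subgroups. By Ratner's theorem, each orbit closure $\overline{Nz}\subset X$ is homogeneous. Write $\mu_{N,z}$ for its homogeneous probability measure.

If $N$ is also closed and normal in $H$, choose Haar measures on $N$ and $N\backslash H$ compatible with $m_H$. Let $\tilde\mu_N$ be the right $\Gamma$-invariant lift of $\mu_{N,e\Gamma}$ to $G$. Let $\bar\mu_N$ be its quotient measure on $N\backslash G$.

**Theorem 1.1.** There is a finite nonempty set $\mathcal N$ of closed normal subgroups of $H$, each generated by one-parameter unipotent subgroups, which depends only on $H$ and $\rho$. There is also a finite partition of the radii $T$, trivial if $S$ has no finite place. For each class there are continuous functions $w_N:N\backslash G\to(0,\infty)$, $N\in\mathcal N$, such that the following hold as $T\to\infty$ in that class.

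(a) For every $z\in X$, $g\in G$ and bounded continuous $f$ on $X$,
$$\frac1{m_H(H_T)}\int_{H\cap G_Tg^{-1}}f(h^{-1}z)\,dh\longrightarrow\sum_{N\in\mathcal N}\int_{N\backslash H}w_N(hg)\int_X f(h^{-1}z')\,d\mu_{N,z}(z')\,dh.$$

(b) For every $\varphi\in C_c(H\backslash G)$,
$$\frac1{m_H(H_T)}\sum_{\gamma\in\Gamma_T}\varphi(H\gamma)\longrightarrow\sum_{N\in\mathcal N}\int_{N\backslash G}\varphi(Hg)\,w_N(g)\,d\bar\mu_N(g).$$

No density assumption is made. Since $H$ may be replaced by any conjugate, (b) covers every orbit. It also passes to groups containing $H$ with finite index, by push-forward.

**Corollary 1.2.** Suppose $N\Gamma$ is dense for each $N\in\mathcal N$. Normalize $\Gamma$ to have covolume one. Then the limit in (b) is $\int\varphi\,\alpha\,dm_{H\backslash G}$, where
$$\alpha(Hg)=\lim m_H(H\cap G_Tg^{-1})/m_H(H_T)>0.$$
Every $N\in\mathcal N$ is dominant. Hence Guilloux's theorem holds without assumptions 1 and 2.

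Theorem 1.1 also gives the limit when assumption 3 fails. In particular, it covers unbalanced semisimple groups. Section 6 shows that several subgroups $N$ can be needed, and gives a dense orbit whose limit has both an absolutely continuous and a singular part. The partition of the radii is unavoidable [Gu, §3.1]. We prove no rate of convergence, and we do not treat stabilizers with characters.

### Method

Following the volume computations of [BO, CT], we describe large balls by resolution of singularities. We use an equivariant resolution, so the valuations at infinity are bi-invariant. This attaches a normal subgroup to each piece of the ball (§4), analogous to the hull of a curve in [BSX]. Each piece equidistributes by a theorem on meromorphic maps in several real and $p$-adic variables (§3). Its proof uses Shah's derivative argument [Sh] and Dani–Margulis linearization [DM].

## 2. Rescaled Laurent series

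Let $k=\mathbb R$ or $\mathbb Q_p$. A *cube* is a closed ball for the maximum norm. A *box* is a product of cubes over different fields. A function $F$ is *$(C,\theta)$-good* on a box $B$ if
$$|\{s\in Q:|F(s)|<\eta\sup\nolimits_Q|F|\}|\le C\eta^\theta|Q|$$
for all boxes $Q\subset B$ and all $\eta>0$. Maxima of absolute values of good functions are good. So are products of good functions of separate variables, with controlled constants.

Fix $\delta>0$. A *Laurent series* is a series
$$f(x,y)=\sum_{\alpha\in\mathbb Z^r}c_\alpha(f)(y)\,x^\alpha$$
which, after multiplication by a monomial in $x$, is a power series converging absolutely for all radii less than $\delta$. Put $\Omega=(k^\times)^r\times\{|y|<\delta\}$. For $\epsilon\in(k^\times)^r$ and $s=(u,y)\in\Omega$, put
$$f_\epsilon(s)=f(\epsilon_1u_1,\dots,\epsilon_ru_r,y).$$
This is defined on any given compact subset of $\Omega$ once $\epsilon$ is small. The coordinates of $\epsilon$ may tend to $0$ at unrelated speeds.

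**Lemma 2.1.** Let $\mathcal F$ be a finite-dimensional space of Laurent series. There is a finite set $\mathcal A\subset\mathbb Z^r$ such that, for $f\in\mathcal F$ and $\beta\in\mathbb Z^r$,
$$c_\alpha(f)=0\text{ for all }\alpha\in\mathcal A\text{ with }\alpha\le\beta\quad\Longrightarrow\quad c_\beta(f)=0.\tag{2.1}$$
Here the order is coordinatewise. Put
$$f^0_\epsilon=\sum_{\alpha\in\mathcal A}\epsilon^\alpha c_\alpha(f)(y)u^\alpha,\qquad M_\epsilon(f)=\max_{\alpha\in\mathcal A}|\epsilon^\alpha|\,\|c_\alpha(f)\|,$$
using any norms on the spaces $c_\alpha(\mathcal F)$. Each $s_0\in\Omega$ has a cube neighbourhood $B_0$ and constants $C,d$ such that the following hold uniformly in $f\in\mathcal F$ as $\epsilon\to0$.

(a) On $B_0$ we have $f_\epsilon=f_\epsilon^0+o(M_\epsilon(f))$, with all derivatives. For any fixed cube $B\subset\Omega$, $\sup_B|f_\epsilon|\asymp M_\epsilon(f)$.

(b) At each $s\in B_0$, the Taylor series represents $f_\epsilon$ on a cube of fixed radius, and
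$$|\partial^\beta f_\epsilon(s)/\beta!|\le C^{|\beta|+1}\max_{|\gamma|\le d}|\partial^\gamma f_\epsilon(s)|.$$

(c) The function $f_\epsilon$ is $(C,1/d)$-good on $B_0$.

*Proof.* We use a Noetherian argument of Bautin's type. Let $\mathcal F_\alpha\subset\mathcal F^*$ be the annihilator of $\ker c_\alpha$. The spaces $\mathcal F_\alpha x^\alpha$ generate a graded submodule of a finitely generated free $k[x]$-module. Finitely many of them generate it, which gives (2.1).

Write $s_0=(u_0,y_0)$. Give power series in $y$ the weighted $\ell^1$-norm of some radius between $|y_0|$ and $\delta$. The operator norm of $c_\beta$ grows at most exponentially in $|\beta|$. Since $\mathcal A$ has finitely many subsets, (2.1) gives
$$\|c_\beta(f)\|\le C^{|\beta|+1}\max_{\alpha\in\mathcal A,\ \alpha\le\beta}\|c_\alpha(f)\|.$$
For $\beta\notin\mathcal A$ and such $\alpha$, we have $|\epsilon^{\beta-\alpha}|\le|\epsilon|^{\max(1,|\beta|-C)}$. Summing over $\beta$ gives $f_\epsilon-f^0_\epsilon=O(|\epsilon|M_\epsilon(f))$ in the weighted $\ell^1$-norm of Taylor coefficients at $s_0$, for a fixed radius.

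The functions $f_\epsilon^0$ lie in the finite-dimensional space $\mathcal F_0=\bigoplus_{\alpha\in\mathcal A}c_\alpha(\mathcal F)u^\alpha$, where their norm is comparable to $M_\epsilon(f)$. By the identity theorem, $\sup_B|\cdot|$ is a norm on $\mathcal F_0$. So is the size of the $d$-jet at $s_0$ for some $d\ge1$, and this persists uniformly at nearby points. Statements (a) and (b) follow.

For (c), rescale a cube of radius $|\lambda|$ in $B_0$ to the unit cube, and consider $g(\zeta)=f_\epsilon(s+\lambda\zeta)$. Normalize $g$ so that its Taylor polynomial of degree $d$ has norm one. By (b), its coefficients of degree $l>d$ are $O(C^l|\lambda|^{l-d})$. After shrinking $B_0$, the function $g$ is therefore as close as we wish to a polynomial of norm one, in the norm $\sum|g_\beta|2^{|\beta|}$. In particular $\sup|g|\ll1$.

By compactness, it suffices to prove $|\{|g|<\eta\}|\ll\eta^{1/d}$ for $g$ near one fixed nonzero polynomial $P$ of degree $l\le d$. This is clear if $l=0$. Otherwise choose a direction on which the top-degree part of $P$ does not vanish. On lines in this direction, the $l$-th divided differences of $P$ equal a nonzero constant. Those of $g$ are therefore bounded away from zero.

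If $\{|g|<\eta\}$ meets such a line in measure $m$, it contains $l+1$ points of the line at mutual distances $\gg m$. Hence $1\ll\eta m^{-l}$. Fubini's theorem finishes the proof. ∎

Call a $k$-group *admissible* if it is $\mathbf L\ltimes\mathbf U$, with $\mathbf U$ unipotent and $\mathbf L$ simply connected semisimple without anisotropic $k$-simple factors. Its $k$-points are generated by one-parameter unipotent subgroups [PR, §7.2]. Its connected normal $k$-subgroups are admissible.

Let $\nu$ be a map into an admissible group $\mathbf N$ whose matrix entries are Laurent series. Call $\nu$ *expanding* if
$$\sup_{s\in B}\|\nu_\epsilon(s)e\|\to\infty\qquad(\epsilon\to0)$$
for every cube $B$, every $k$-representation of $\mathbf N$, and every vector $e$ not fixed by $\mathbf N$.

For an expanding map, a fixed cube and a fixed representation,
$$\sup_B\|\nu_\epsilon e\|\gg\|e\|\quad\text{for all }e\text{ and all small }\epsilon.\tag{2.2}$$
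Indeed, otherwise Lemma 2.1(a) gives unit vectors $e_n\to e$ and $\epsilon_n\to0$ with $M_{\epsilon_n}(\nu e_n)\to0$. Since $\mathcal A$ is finite, $M_{\epsilon_n}(\nu e)\le2M_{\epsilon_n}(\nu e_n)$ for large $n$. Then $\sup_B\|\nu_{\epsilon_n}e\|\to0$, which is impossible whether or not $e$ is fixed.

By (2.2), two expanding maps in separate variables define an expanding map into the product group.

**Lemma 2.2.** Let $(F_i)$ be a countable family of continuous nonnegative $(C,\theta)$-good functions on a box $B$, each with $\sup_BF_i\ge1$. For $\eta<1$, let $D$ be the set of points where one $F_i$ is less than $\eta$ and all the others are at least $1$. Then $|D|\ll C\eta^\theta|B|$.

*Proof.* Subdivide $B$ repeatedly, cutting real sides into $2$ parts and $p$-adic sides into $p$ parts. For $s\in D$ with index $i$, take the largest piece $Q\ni s$ with $\sup_QF_i<1$. Its parent $Q'$ satisfies $\sup_{Q'}F_i\ge1$. Every point of $D\cap Q$ has index $i$, so $|D\cap Q|\le C\eta^\theta|Q'|\ll C\eta^\theta|Q|$. Sum over the maximal pieces so obtained, which are disjoint. ∎

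## 3. Expanding maps equidistribute

Let $\Sigma$ be the set of places of $\mathbb Q$ below $S$, with $\mathbb Q_\infty=\mathbb R$. For $p\in\Sigma$, let $\nu_p$ be an expanding map into an admissible $\mathbb Q_p$-group $\mathbf N_p$. Fix algebraic homomorphisms from $\mathbf N_p$ to $\prod_{v\mid p}G_v$, and omit them from the notation. Let $N\subset G$ be the image of $\prod\mathbf N_p(\mathbb Q_p)$. Put $\nu=(\nu_p)$ and $\Omega=\prod\Omega_p$.

**Theorem 3.1.** For all $z\in X$ and $F\in C_c(\Omega\times X)$,
$$\lim_{\epsilon\to0}\int_\Omega F(s,\nu_\epsilon(s)z)\,ds=\int_\Omega\int_XF(s,z')\,d\mu_{N,z}(z')\,ds.$$

### 3.1 Results used

Conjugating the homomorphisms, we may take $z=e\Gamma$.

Call $(G,\Gamma)$ an *arithmetic pair* if $G$ is open in $\mathbf G(\mathbb Q_\Sigma)$ for a connected $\mathbb Q$-group $\mathbf G\subset\mathrm{SL}_m$, and $\Gamma\subset\mathrm{SL}_m(\mathbb Z_\Sigma)$ is a lattice in $G$. Then $G/\Gamma$ maps properly to $X_m=\mathrm{SL}_m(\mathbb Q_\Sigma)/\mathrm{SL}_m(\mathbb Z_\Sigma)$.

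In case (A), restrict scalars to $\mathbb Q$, multiply $G$ by the compact groups $\mathbf G(\mathcal O_v)$ for $v\notin S$ above $\Sigma$, and pass to a finite-index subgroup of $\Gamma$. This gives an arithmetic pair whose quotient maps properly and equivariantly onto $X$. So in case (A) it suffices to treat arithmetic pairs.

Below, $W$ denotes a group generated by one-parameter unipotent subgroups.

**Rigidity** [Ra, MT1]. Each orbit closure $\overline{Wg\Gamma}$ equals $gP\Gamma$, where $P\supset g^{-1}Wg$ is closed and $P\cap\Gamma$ is a lattice in $P$. Each ergodic $W$-invariant probability measure is the homogeneous measure on such a closure. In the real case, $P$ can be taken connected. For an arithmetic pair, $P$ can be taken of finite index in $G\cap\mathbf P(\mathbb Q_\Sigma)$, for a connected $\mathbb Q$-subgroup $\mathbf P\subset\mathbf G$.

For $X_m$, the last assertion is Tomanov's theorem [To]. To deduce it for an arithmetic pair, take $g=e$ and apply that theorem to the image of the orbit, obtaining $\mathbf P$. By Baire's theorem, $P_0=P\cap\mathbf P(\mathbb Q_\Sigma)$ is open in both groups. So $\mathbf P\subset\mathbf G$, and $\Gamma$ meets $P_1=G\cap\mathbf P(\mathbb Q_\Sigma)$ in a lattice.

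By the Mautner phenomenon ([MT2, §2]; see also [BFGW, §5]), $W$ lies in a normal subgroup $Q$ of $\mathbf P(\mathbb Q_\Sigma)$ that fixes every $W$-fixed vector in every unitary representation. Applying this to $\ell^2(\mathbf P(\mathbb Q_\Sigma)/P_0)$ gives $Q\subset P$. We may therefore replace $P$ by $\overline{Q(\Gamma\cap P_1)}$, which has the same orbit. This group is open in $P_1$ and contains a lattice of $P_1$, so it has finite index.

**Linearization data.** For an arithmetic pair, let $\mathcal L$ be the set of Lie algebras of connected $\mathbb Q$-subgroups of $\mathbf G$. Let $q_{\mathfrak l}$ be a primitive integral Plücker vector of $\mathfrak l\in\mathcal L$.

For a lattice in a connected real Lie group, let $\mathcal L$ consist of the Lie algebras of the closed connected subgroups $L$ such that $L\cap\Gamma$ is a lattice in $L$ and the Ad-unipotent one-parameter subgroups of $L$ together act ergodically on $L/(L\cap\Gamma)$. By [DM] (see also [MS, §§2–3]), this set is countable, the Plücker vectors can be chosen $\Gamma$-equivariantly up to sign, and each $\Gamma q_{\mathfrak l}$ is closed and discrete.

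Put $c(q)=\prod_p\|q_p\|_p$, which is invariant under $\mathbb Z_\Sigma^\times$. In both cases we have:

- **(L1)** Each $\Gamma$-conjugacy class in $\mathcal L$ has only finitely many members with $c(q_{\mathfrak l})$ below a given bound.
- **(L2)** There is a smallest $\mathfrak l(W)\in\mathcal L$ containing the Lie algebra of $W$, after extension of scalars. The group $P$ above contains every one-parameter unipotent subgroup of $G$ tangent to $\mathfrak l(g^{-1}Wg)$.

For arithmetic pairs, (L2) holds because a divisible subgroup lies in every subgroup of finite index.

**Nondivergence** [KT, Theorem 9.3, with Mahler's criterion]. Let $B$ be a ball in a product of spaces $\mathbb Q_p^{n_p}$, and let $\phi_n:3^mB\to\mathrm{SL}_m(\mathbb Q_\Sigma)$ be continuous. Suppose that, for all $l$ and all nonzero $q\in\bigwedge^l\mathbb Z_\Sigma^m$, the functions $c(\phi_n q)$ are uniformly good on $3^mB$ and their suprema on $B$ have a uniform positive lower bound. Then the images in $X_m$ of Haar measure on $B$ form a tight family.

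### 3.2 Proof of Theorem 3.1

Take $\epsilon_n\to0$ and put $\phi_n=\nu_{\epsilon_n}$. Let $\mu_n$ be the image of $ds$ under $s\mapsto(s,\phi_n(s)\Gamma)$. Pass to a subsequence with vague limit $\mu$. It suffices to identify $\mu$ over a neighbourhood of each $s_0\in\Omega$.

**Step 1: no mass escapes.** For arithmetic pairs, Lemma 2.1(c) and (2.2) verify the hypotheses of the nondivergence theorem on small balls.

In case (B), up to finite covers and compact fibres, $X$ is a product of spaces that are compact, arithmetic or of real rank one [Mar]. Only the last type needs an argument. By [GR], there is a closed discrete $\Gamma$-invariant set $\Xi$ of nonzero vectors in an exterior power of the adjoint representation with two properties:

- each $g\Xi$ has at most one vector of norm less than $1$, up to sign;
- the sets $\{g\Gamma:\|gq\|\ge\eta\text{ for all }q\in\Xi\}$ are compact for $\eta>0$.

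By (2.2), $\sup_B\|\phi_nq\|\ge c_0$ for all $q\in\Xi$ and some $0<c_0\le1$. Lemma 2.2, applied to the functions $\|\phi_nq\|/c_0$, gives tightness.

Thus $\mu=\int\delta_s\otimes\mu_s\,ds$ with probability measures $\mu_s$. By rigidity, we can now replace $G$ by the group $P$ attached to $\overline{N\Gamma}$. We again have an arithmetic pair, or a lattice in a connected real group. So **we assume that $N\Gamma$ is dense**, and we must show that almost every $\mu_s$ is Haar measure.

**Step 2: singular sets are null.** Fix $p$. Let $W_s\subset\mathbf N_p(\mathbb Q_p)$ be groups generated by one-parameter unipotent subgroups. Suppose their Lie algebras $\mathfrak w_s$ are spanned by finitely many functions $\xi_i(s)$, each a Laurent polynomial in $u_p$ whose coefficients are convergent power series in $y_p$.

*Claim: for $\mu$-almost every $(s,g\Gamma)$, the algebra $\mathfrak l(g^{-1}W_sg)$ is an ideal.*

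Let $\mathcal C\subset\mathcal L$ be a conjugacy class of non-ideals. No $q_{\mathfrak l}$ with $\mathfrak l\in\mathcal C$ is fixed by $N$. Otherwise the density of $\Gamma N$ would put $Gq_{\mathfrak l}$ inside the discrete set $\Gamma q_{\mathfrak l}$, and $\mathfrak l$ would be an ideal.

The supremum of $c(\phi_nq)$ on a box is the product of the suprema at the separate places. By (2.2) it is $\gg c(q)$, and it tends to infinity if $q$ is not fixed by $N$. So (L1) gives, for each box $B$,
$$\inf_{\mathfrak l\in\mathcal C}\ \sup_B c(\phi_nq_{\mathfrak l})\to\infty.\tag{3.1}$$

Put
$$e(s,q)=\max_i\|q_p\wedge\xi_i(s)\|_p\prod_{p'\ne p}\|q_{p'}\|_{p'}.$$
The coordinates of the $\xi_i$ lie in a finite-dimensional space of Laurent series that is stable under rescaling. So, by Lemma 2.1(c), all the functions $c(\phi_n(s)q)$ and $e(s,\phi_n(s)q)$ are uniformly good on a small box $B$ around any given point.

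Consider the Borel set where $\mathfrak l(g^{-1}W_sg)\in\mathcal C$. At each of its points, exactly one $\mathfrak l\in\mathcal C$ has $e(s,gq_{\mathfrak l})=0$. This follows from (L2), since the members of $\mathcal C$ have equal dimension. Let $Z$ be a compact subset, lying over the interior of $B$, on which this $\mathfrak l$ satisfies $c(gq_{\mathfrak l})<R$. It suffices to show that $\mu(Z)=0$.

Given $0<\eta<1$, put
$$F_{\mathfrak l}(s,g)=\max\{\eta\,c(gq_{\mathfrak l})/R,\ e(s,gq_{\mathfrak l})/\delta_1\}.$$
By (L1), on a compact lift of $Z$ only finitely many $\mathfrak l$ ever have $c(gq_{\mathfrak l})\le2R/\eta$. No two of the corresponding functions $e$ vanish simultaneously there. So, for small $\delta_1$, at each point of $Z$ one $F_{\mathfrak l}$ is less than $\eta$ and all the others are at least $2$. By local finiteness, the same holds on an open neighbourhood $O$ of $Z$, with $1$ in place of $2$.

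By (3.1), Lemma 2.2 applies to the functions $F_{\mathfrak l}(s,\phi_n(s))$ for large $n$. Hence $\mu(Z)\le\liminf\mu_n(O)\ll\eta^\theta$, with constants independent of $\eta$. This proves the claim.

**Step 3: a maximal invariance group.** Let $\tilde\mu_s$ be the lift of $\mu_s$ to $G$. For a box neighbourhood $B$ of $s_0$, let $\Lambda_B$ be the group of right translations preserving $\tilde\mu_s$ for almost all $s\in B$. It is closed, contains $\Gamma$, and grows as $B$ shrinks.

Fix $p$ and put $k=\mathbb Q_p$. Choose $B$ and a connected normal $k$-subgroup $\mathbf M\subset\mathbf N_p$ such that all $G$-conjugates of $\mathbf M(k)$ lie in $\Lambda_B$, with $\dim\mathbf M$ maximal.

We shall show that $\mathbf M=\mathbf N_p$. Once this is known for every $p$, we have $\Lambda_B\supset\overline{N\Gamma}=G$ for small $B$, which proves the theorem. Suppose that $\mathbf M\ne\mathbf N_p$.

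**Step 4: a new unipotent direction.** Embed $\mathbf N_p/\mathbf M$ in a special linear group, and let $\chi_n$ be the image of the $p$-component of $\phi_n$. Put $A_{n,i}=(\partial_i\chi_n)\chi_n^{-1}$. Its entries have the form $f_{\epsilon_n}$, with $f$ in a fixed finite-dimensional space.

Shrink $B$ and pass to a subsequence. By Lemma 2.1(a), there are $\lambda_n\in k$ such that $A_{n,i}/\lambda_n\to\xi_i$ on $B$ with all derivatives, where the $\xi_i$ have the form required in Step 2. Moreover, either $\lambda_n=1$ for all $n$, or $|\lambda_n|\to\infty$ and some $\xi_i\not\equiv0$.

Repeated differentiation gives $(\partial^\gamma\chi_n)\chi_n^{-1}=O(|\lambda_n|^{|\gamma|})$. Apply Lemma 2.1(b) to the entries of $\chi_n(\cdot)\chi_n(s)^{-1}$, which are linear combinations of entries of $\chi_n$. This gives
$$\|(\partial^\beta\chi_n)(s)\chi_n(s)^{-1}/\beta!\|\le C^{|\beta|+1}|\lambda_n|^d\quad\text{for all }\beta.\tag{3.2}$$

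If $\lambda_n=1$, then $\chi_n(\cdot)\chi_n(s_0)^{-1}$ is bounded on a fixed cube. Applying (2.2) to the columns of $\chi_n(s_0)^{-1}$ shows that these matrices are bounded. They have determinant one, so $\chi_n$ is bounded on the cube. This contradicts expansion.

So $|\lambda_n|\to\infty$. Choose $i$ with $\xi=\xi_i\not\equiv0$. For each $l$ we have $\lambda_n^{-l}(\partial_i^l\chi_n)\chi_n^{-1}\to\xi^l$. By (3.2), $\xi^{d+1}=0$. Taylor's formula and (3.2) now give, for each $t\in k$ and uniformly on $B$,
$$\chi_n(s+te_i/\lambda_n)\chi_n(s)^{-1}\to\exp(t\xi(s)).\tag{3.3}$$

Let $W_s\subset\mathbf N_p(k)$ be the preimage of $\exp(k\xi(s))$. Nilpotent elements lift to nilpotent elements, so $W_s$ is generated by one-parameter unipotent subgroups.

The group $\mathbf M(k)$ acts trivially on $G/\Lambda_B$. Also, $\mathbf N_p(k)/\mathbf M(k)$ is an open subgroup of $(\mathbf N_p/\mathbf M)(k)$. Make the change of variable $s\mapsto s+te_i/\lambda_n$ and use (3.3). It follows that the image of $\mu$ on $B\times G/\Lambda_B$ is invariant under
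$$(s,g\Lambda_B)\mapsto(s,\exp(t\xi(s))g\Lambda_B).$$
By the definition of $\Lambda_B$, the measure $\mu_s$ is recovered from its image in $G/\Lambda_B$ by integrating the invariant probability measures on the fibres $g\Lambda_B/\Gamma$. Using a countable dense set of $t$, we conclude that $\mu_s$ is $W_s$-invariant for almost every $s\in B$.

**Step 5: contradiction.** Let $\mathbf M'$ be the connected normal algebraic subgroup of $\mathbf N_p$ generated by all the $W_s$, $s\in B$. It strictly contains $\mathbf M$. Let $Q$ be the normal subgroup of $G$ generated by $\mathbf M'(k)$.

For each ideal $\mathfrak l\in\mathcal L$, the analytic condition $\mathfrak w_s\subset\mathfrak l$ holds either on a null set or on all of $B$. In the second case, $\mathfrak l$ contains the image of $\operatorname{Lie}\mathbf M'$. Since $\mathcal L$ is countable, Step 2 and (L2) show the following. For almost every $s\in B$, almost every $W_s$-ergodic component of $\mu_s$ is the homogeneous measure on a set $gP\Gamma$ with $Q\subset P$.

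The lift of this component to $G$ is a sum of measures $g\,m_P\,\gamma$, with $m_P$ a Haar measure of $P$. Each is right $Q$-invariant, since $Q$ is normal and $P$ is unimodular. Hence $Q\subset\Lambda_B$, contradicting the maximality of $\mathbf M$. ∎

## 4. The structure of large norm balls

Fix a place $v$ at which $H_v$ is noncompact, and drop the index $v$. Until the last paragraph of this section, take $H=\mathbf H(k)$. Put $\varrho(h)=\rho(h^{-1})$.

### 4.1 Charts at infinity

Let $\iota$ be a faithful representation of $\mathbf H$. Take the closure of the image of $h\mapsto([1:\varrho(h)],[1:\iota(h)])$ in a product of projective spaces. Apply functorial resolution and principalization [Ko, Chapter 3].

We obtain a smooth projective $\mathbf H\times\mathbf H$-equivariant compactification $\overline{\mathbf H}$. Its boundary is a strict normal crossings divisor, and $[1:\varrho]$ extends to a morphism on it.

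Cover the compact space $\overline{\mathbf H}(k)$ by finitely many small analytic coordinate cubes $\{|\zeta|\le1\}$, and fix a continuous partition of unity. In each cube, the boundary is $\zeta_1\cdots\zeta_j=0$ and
$$\varrho=\zeta_1^{-b_1}\cdots\zeta_j^{-b_j}R_0(\zeta),\qquad dh=|J_0(\zeta)|\prod_{i\le j}|\zeta_i|^{-a_i-1}\,d\zeta.$$
Here $R_0$ and $J_0$ are nowhere vanishing convergent power series. Properness gives $b_i>0$.

Let $a$ be the largest ratio $a_i/b_i$ over all charts. Since $H$ is noncompact and has no $k$-characters, it contains a one-parameter unipotent subgroup. So $m_H\{\|\varrho\|\le T\}$ grows at least like a positive power of $T$. This forces $a>0$.

Call an index *critical* if $a_i=ab_i$. Let $r$ be the largest number of critical indices in one chart, and put
$$\mathcal V(T)=T^a(\log T)^{r-1}.$$
Call a region *negligible* if its mass in $\{\|\varrho\|\le T\}$ is $o(\mathcal V(T))$.

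In a chart with $l\ge1$ critical indices, integrate first over the critical coordinates. The result is
$$O\big(T^a(\log T)^{l-1}\big)\prod_{i\le j\text{ noncritical}}|\zeta_i|^{ab_i-a_i-1},$$
and this product is integrable. A chart without critical indices contributes $O(T^{a'})$ for some $a'<a$. Therefore:

- **(V1)** $m_H\{\|\varrho\|\le T\}\asymp\mathcal V(T)$, and charts with fewer than $r$ critical indices are negligible.
- **(V2)** In the other charts, the region where some critical coordinate exceeds a fixed positive number in absolute value is negligible.
- **(V3)** Removing a small neighbourhood of the noncritical boundary hyperplanes removes at most an arbitrarily small multiple of $\mathcal V(T)$.

Consider a chart with $r$ critical coordinates $x$. Write $y\in Y$ for the other coordinates, with the noncritical boundary hyperplanes deleted. Let $\psi(x,y)\in H$ be the parametrization. With the partition of unity included in $J$, the chart has the following form and carries the following part of Haar measure:
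$$\varrho(\psi(x,y))=x^{-b}R(x,y),\qquad J(x,y)\,|x^{-b}|^a\,d^\times x\,dy.\tag{4.1}$$
The functions $R$ and $J\ge0$ extend continuously to $x=0$, and $R(0,y)\ne0$.

### 4.2 The normal subgroups

For $f\in k[\mathbf H]$, the function $f\circ\psi$ is a Laurent series in $(x,y-y_0)$ near each $(0,y_0)$ with $y_0\in Y$. By the identity theorem, the set of exponents of $x$ that occur does not depend on $y_0$. For $w\in\mathbb R_{>0}^r$, put
$$\mathfrak A_w=\{f\in k[\mathbf H]:\langle w,\alpha\rangle\ge0\text{ whenever }c_\alpha(f\circ\psi)\ne0\}.$$

**Lemma 4.1.** We have $\mathfrak A_w=k[\mathbf H/\mathbf N_w]$ for a connected normal subgroup $\mathbf N_w$ which is the quotient of an admissible group by a finite central subgroup. There are finitely many rational hyperplanes such that $\mathbf N_w$ is constant on each chamber of their complement.

*Proof.* The vector fields of the $\mathbf H\times\mathbf H$-action are tangent to each boundary component. They are therefore analytic combinations of the fields $x_i\partial_{x_i}$ and $\partial_{y_j}$, so they preserve the algebra $\mathfrak A_w$. Since $\mathbf H$ is connected, $\mathfrak A_w$ is invariant under left and right translation.

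Thus $\mathfrak A_w$ is a sum of full spaces of matrix coefficients of representations of $\mathbf H$. These representations have determinant one, because $\mathbf H$ has no $k$-characters. By Cramer's rule, $\mathfrak A_w$ is stable under $f(h)\mapsto f(h^{-1})$. So it is a Hopf subalgebra, and it equals $k[\mathbf H/\mathbf N_w]$ for a normal subgroup $\mathbf N_w$ [Wa, Chapter 16].

Let $\mathbf N'$ be the Zariski closure of the group generated by the unipotent elements of $\mathbf N_w(k)$. It is normal in $\mathbf H$. It is the product of the unipotent radical and the isotropic simple factors of $\mathbf N_w^\circ$, so it has an admissible finite cover.

The group $(\mathbf N_w/\mathbf N')^\circ$ is reductive with anisotropic derived group. Its central torus is central in $\mathbf H/\mathbf N'$. That torus is also anisotropic, since otherwise $\mathbf H$ would have a $k$-character. Hence $(\mathbf N_w/\mathbf N')(k)$ is compact, and $(\mathbf H/\mathbf N')(k)\to(\mathbf H/\mathbf N_w)(k)$ is proper.

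Take $|\epsilon_{n,i}|\asymp e^{-nw_i}$ and a cube $B$. By Lemma 2.1, $\mathfrak A_w$ consists exactly of the functions that stay bounded on the sets $\psi_{\epsilon_n}(B)$. Properness gives $k[\mathbf H/\mathbf N']\subset\mathfrak A_w$. So $\mathbf N_w=\mathbf N'$.

For the last assertion, fix a Levi decomposition $\mathbf H=\mathbf L\ltimes\mathbf U$. By conjugacy of Levi subgroups, $\mathbf N_w=\mathbf L_0\ltimes\mathbf U_0$. Here $\mathbf U_0\subset\mathbf U$, and $\mathbf L_0$ is one of the finitely many connected semisimple normal subgroups of $\mathbf L$. The algebra $\mathfrak A_w$ is generated by $k[\mathbf L/\mathbf L_0]$ and the functions $lu\mapsto\ell(\log u)$, with $\ell$ linear and zero on $\operatorname{Lie}\mathbf U_0$.

So there is one finite-dimensional space $\mathcal F\subset k[\mathbf H]$ such that $\mathcal F\cap\mathfrak A_w$ generates $\mathfrak A_w$ for every $w$. By (2.1), $\mathcal F\cap\mathfrak A_w$ depends only on the signs of $\langle w,\alpha\rangle$ for $\alpha$ in a finite set. ∎

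Subdivide the chambers into finitely many unimodular simplicial cones. For a cone with generators $w^{(1)},\dots,w^{(r)}$, substitute $x_i=\prod_l(x_l')^{w_i^{(l)}}$. This is a measure-preserving automorphism of $(k^\times)^r$, and it preserves the form (4.1), with all exponents $b_l$ still positive.

The resulting regions $\{|x'|\le1\}$ cover the chart. Statements (V2) and (V3) hold in each of them by the same integration, so their overlaps are negligible. Call these regions *sectors*, and rename $x'$ as $x$.

In a sector, $\mathbf N_w$ is a single group $\mathbf N$ for all $w>0$. Consequently,
$$\begin{aligned}f\in k[\mathbf H/\mathbf N]&\ \Longrightarrow\ f\circ\psi\text{ is analytic at }x=0,\\ f\notin k[\mathbf H/\mathbf N]&\ \Longrightarrow\ M_\epsilon(f\circ\psi)\to\infty\text{ as }\epsilon\to0.\end{aligned}\tag{4.2}$$
In the first case, every exponent is nonnegative. In the second, no $w>0$ is nonnegative on all the finitely many minimal exponents $\alpha$ of $f\circ\psi$. By separation of convex cones, some convex combination $\bar\alpha$ of these exponents satisfies $\bar\alpha\le0$ and $\bar\alpha\ne0$. Then $\max_\alpha|\epsilon^\alpha|\ge\prod_i|\epsilon_i|^{\bar\alpha_i}\to\infty$.

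### 4.3 Factorization

Let $\widetilde{\mathbf N}\to\mathbf N$ be the admissible cover, with kernel $\mathbf Z$ of order $m$. Let $N$ be the image of $\widetilde{\mathbf N}(k)$. It is closed, and it is the group generated by all unipotent elements of $\mathbf N(k)$, so it is normal in $H$. Call $N$ the *type* of the sector.

Split each sector further by the substitutions $x_i\mapsto c_ix_i^m$, where the $c_i$ represent $k^\times/(k^\times)^m$. These multiply $d^\times x$ by a constant and preserve (4.1) and (4.2).

**Lemma 4.2.** Near each $(0,y_0)$ in a sector, $\psi=\beta\nu$. Here $\beta$ is an $H$-valued map analytic at $(0,y_0)$, and $\nu$ is the image of an expanding map into $\widetilde{\mathbf N}$.

*Proof.* Work first before the power substitution. By (4.2), the projection of $\psi$ to $(\mathbf H/\mathbf N)(k)$ is analytic at $(0,y_0)$. The projection of $H$ is a submersion with open, hence closed, image. A local analytic section gives $\beta$ such that $\nu=\beta^{-1}\psi$ lies in $\mathbf N(\mathcal R)$. Here $\mathcal R$ is the ring of germs of Laurent series at $(0,y_0)$.

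Choose a finite Galois extension $k'/k$ over which $\mathbf Z$ is a product of constant groups of roots of unity. The ring $\mathcal R'=\mathcal R\otimes k'$ is a localization of a regular local ring, so it is factorial. By Kummer theory, the obstruction in $H^1(\mathcal R',\mathbf Z)$ to lifting $\nu$ vanishes once finitely many units acquire $m$-th roots.

Every unit is a constant, times a monomial in $x$, times a series with constant term $1$. The series has an $m$-th root. The monomial acquires one after the power substitution, and the constant does after enlarging $k'$. So $\nu$ now lifts to $\tilde\nu\in\widetilde{\mathbf N}(\mathcal R')$.

For $\sigma\in\operatorname{Gal}(k'/k)$, the element $\sigma(\tilde\nu)\tilde\nu^{-1}$ lies in $\mathbf Z(\mathcal R')=\mathbf Z(k')$. It is therefore constant and central. Take a $k$-point $\zeta_0$ in the domain of convergence. Then $\tilde\nu(\zeta_0)^{-1}\tilde\nu$ is Galois invariant. Absorbing $\nu(\zeta_0)\in\mathbf N(k)$ into $\beta$, we may assume $\tilde\nu\in\widetilde{\mathbf N}(\mathcal R)$.

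To prove expansion, let $e$ be a non-fixed vector in a representation $V$ of $\widetilde{\mathbf N}$. The $\mathbf Z$-invariant polynomials of degree at most $m$ define an equivariant polynomial map, with finite fibres, from $V$ to a representation $V'$ of $\mathbf N$. By connectedness, the image $e'$ of $e$ is not fixed.

Since $\mathbf H/\mathbf N$ is affine, $V'$ embeds in a representation of $\mathbf H$ [BHM]. Some coordinate of $h\mapsto he'$ is not in $k[\mathbf H/\mathbf N]$. By (4.2) and Lemma 2.1(a), $\sup_B\|\psi_\epsilon e'\|\to\infty$. Since $\beta$ is bounded, $\sup_B\|\nu_\epsilon e'\|\to\infty$. Hence $\sup_B\|\tilde\nu_\epsilon e\|\to\infty$. ∎

If $H$ only has finite index in $\mathbf H(k)$, it is open and contains every type $N$. Multiply $J$ by $1_H(\psi)=1_H(\beta)$, which is locally constant near $x=0$. The description (4.1) and (V1)–(V3) then hold for $H$. In all cases, discard the sectors with $J(0,\cdot)\equiv0$, which are negligible. Let $\mathcal N_v$ be the finite nonempty set of remaining types. It does not depend on the norm.

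## 5. Proof of Theorem 1.1 and Corollary 1.2

### 5.1 Rescaled Haar measure

We rescale Haar measure inside the matrix algebra, as Maucourant [Mau] did for semisimple groups. We continue to work at one noncompact place.

Put $\mathbb T=\mathbb R_{>0}$ if $k=\mathbb R$. If $k=\mathbb Q_p$, put $\mathbb T=p^{n_0\mathbb Z}$, where $n_0$ is a common multiple of the exponents $b_i$ of all sectors. In each sector, the image $U_b$ of $x\mapsto x^{-b}$ is an open subgroup of $k^\times$ containing $\mathbb T$.

Let $|t|\to\infty$ in $\mathbb T$. In logarithmic coordinates, the fibre $\{|x|<\delta:x^{-b}=\lambda t\}$ is an $(r-1)$-simplex of size asymptotic to a constant times $\log|t|$. In the $p$-adic case it consists of the points of a lattice coset in such a simplex. So under $x\mapsto\lambda=x^{-b}/t$,
$$(\log|t|)^{1-r}\,d^\times x\big|_{\{|x|<\delta\}}\ \longrightarrow\ d^\times\lambda\quad\text{vaguely},\tag{5.1}$$
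where $d^\times\lambda$ is a Haar measure on $U_b$ independent of $\delta$.

Push the measure $|\lambda|^aJ(0,y)\,d^\times\lambda\,dy$ forward to $E_v\times N\backslash H$ by
$$(\lambda,y)\mapsto\big(\lambda R(0,y),\ N\beta(0,y)^{-1}\big).$$
The second coordinate equals $\lim_{x\to0}N\psi(x,y)^{-1}$, so it is independent of local choices. Let $\kappa_N$ be the sum of these measures over the sectors of type $N$. It is nonzero and homogeneous of degree $a$ under $\mathbb T$. By (V1), it is finite over bounded subsets of $E_v$.

At a place where $H_v$ is compact, put $\mathcal N_v=\{1\}$, $a=0$, $\mathcal V=1$ and $\kappa_1=\delta_0\otimes m_{H_v}$. Take $\mathbb T=\mathbb R_{>0}$ or $p^{\mathbb Z}$.

Now take products over all places. This defines $E$, $\mathcal N=\prod\mathcal N_v$, $\mathcal V(t)=\prod\mathcal V_v(|t_v|)$, and measures $\kappa_N$ on $E\times N\backslash H$.

**Proposition 5.1.** Let $z\in X$ and $\Theta\in C_c(E)$, and let $f$ be bounded and continuous on $X$. Put $f_N(h)=\int f(h^{-1}z')\,d\mu_{N,z}(z')$. As all $|t_v|\to\infty$,
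$$\frac1{\mathcal V(t)}\int_H\Theta(\rho(h)/t)f(h^{-1}z)\,dh\to\sum_{N\in\mathcal N}\int\Theta(A)f_N(h)\,d\kappa_N(A,h).$$

*Proof.* It suffices to treat $f=1$ and $f\in C_c(X)$. Compact factors of $H$ enter only as parameters, so we suppress them. By (V1), we may assume that $\Theta$ vanishes when some $A_v$ is near $0$.

Substitute $h^{-1}=\psi(x,y)$. By (V3) and a partition of unity in $y$, we may work in one product of sectors, with $y$ in a compact set where Lemma 4.2 applies. Then $x^{-b}/t$ stays in a compact subset of $\prod U_b$. By (V2) and uniform continuity, we may replace $R,J,\beta$ by their values at $x=0$.

The case $f=1$ now follows from (5.1). For $f\in C_c(X)$, (5.1) reduces the assertion to
$$\prod_v(\log|t_v|)^{1-r_v}\int\Theta_1(x^{-b}/t,y)\Big[f\big(\beta(0,y)\nu(x,y)z\big)-f_N\big(\beta(0,y)^{-1}\big)\Big]d^\times x\,dy\to0,$$
for a fixed continuous compactly supported function $\Theta_1$.

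Substitute $x=\epsilon u$, and average over $u$ in a fixed box. This changes the domain only by a negligible region. By Theorem 3.1, the inner integral over $(u,y)$ tends to $0$ as $\epsilon\to0$. The convergence is uniform for $\epsilon^{-b}/t$ in a compact set, since the test functions then form a compact family.

By (5.1), the normalized outer measure on the relevant $\epsilon$ has bounded mass. By (V2), it concentrates at $\epsilon=0$. The assertion follows. ∎

### 5.2 The densities

We claim that $\kappa_N$ is invariant under $(A,Nh)\mapsto(A\rho(h'),Nhh')$ for $h'\in H$. It suffices to work at one noncompact place.

Consider the image of $m_H/\mathcal V(|t|)$ under $h\mapsto(\rho(h)/t,Nh)$. It is $H$-invariant. As in the preceding proof, a sector of type $N'\subset N$ contributes the image of its part of $\kappa_{N'}$ to the limit.

On a sector of type $N'\not\subset N$, some $f\in k[\mathbf H/\mathbf N]$ lies outside $k[\mathbf H/\mathbf N']$. By (4.2) and Lemma 2.1, $(f\circ\psi)_\epsilon$ tends to infinity locally in measure. So this sector contributes nothing to the vague limit. That limit is therefore
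$$\sum_{N'\in\mathcal N,\ N'\subset N}(\text{image of }\kappa_{N'}\text{ on }E\times N\backslash H).\tag{5.2}$$
This measure is invariant, and the claim follows by induction on $\dim N$.

Since $H$ acts transitively on $N\backslash H$, we can disintegrate:
$$\kappa_N=\int_{N\backslash H}\big(\kappa_N^0\,\rho(h)\big)\otimes\delta_{Nh}\,dh.$$
Here $\kappa^0_N$ is a nonzero Radon measure on $E$. It is right $N$-invariant and homogeneous of degree $a_v$ in each factor.

### 5.3 Part (a)

An ultrametric norm is locally constant away from $0$, so it takes finitely many nonzero values modulo $|\mathbb T_v|$. Hence
$$\{A:\|A_v\|_v<T_v\text{ for all }v\}=t\,\mathcal B,$$
where $t\in\prod\mathbb T_v$ and $\mathcal B$ belongs to a finite list of products of balls. At archimedean places we take $t_v=T_v$. Partition the radii according to $\mathcal B$.

The boundary of $\mathcal B\rho(g)^{-1}$ is null for the measures above. At finite places it is empty, and at archimedean places this follows from homogeneity. So Proposition 5.1 applies to the indicator function of this set. Taking $f=1$ and $g=e$ gives $m_H(H_T)\sim c_{\mathcal B}\mathcal V(t)$ with $c_{\mathcal B}>0$. Part (a) follows with
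$$w_N(g)=c_{\mathcal B}^{-1}\,\kappa_N^0\{A:A\rho(g)\in\mathcal B\}.$$
By homogeneity, $\kappa_N^0$ gives positive mass to every neighbourhood of $0$. So $w_N>0$.

Given $\eta>0$, choose a small symmetric neighbourhood $O$ of $e$ in $G$. We may arrange that right multiplication by $\rho(O)$ preserves the ultrametric norms and changes the archimedean norms by factors at most $1+\eta$. Put $a_\infty=\sum_{v\mid\infty}a_v$. Homogeneity gives
$$(1+\eta)^{-a_\infty}\le w_N(go)/w_N(g)\le(1+\eta)^{a_\infty}\qquad(g\in G,\ o\in O).\tag{5.3}$$
Thus $w_N$ is continuous.

### 5.4 Part (b)

We use the duality argument of [Le, GW]. We may assume $\varphi\ge0$ and write $\varphi(Hg)=\int_H\Phi(h^{-1}g)\,dh$ with $0\le\Phi\in C_c(G)$. Fix $\eta$ and $O$ as above. A partition of unity splits $\Phi$ into finitely many pieces, each supported in a set $g_0O$. We treat one piece.

Put $F(g\Gamma)=\sum_\gamma\Phi(g\gamma)$. Let $T^\pm$ be obtained by multiplying the archimedean radii by $(1+\eta)^{\pm1}$. These radii lie in the same class as $T$. If $\Phi(h^{-1}\gamma)\ne0$, then $\gamma\in hg_0O$. Therefore
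$$\int_{H\cap G_{T^-}g_0^{-1}}F(h^{-1}\Gamma)\,dh\ \le\ \sum_{\gamma\in\Gamma_T}\varphi(H\gamma)\ \le\ \int_{H\cap G_{T^+}g_0^{-1}}F(h^{-1}\Gamma)\,dh.$$
Divide by $m_H(H_T)$. By (a), the two bounds converge to $(1+\eta)^{\mp a_\infty}$, respectively, times
$$\sum_N\int_{N\backslash H}w_N(hg_0)\int_G\Phi(h^{-1}g)\,d\tilde\mu_N(g)\,dh.$$
By (5.3), replacing $w_N(hg_0)$ with $w_N(g)$ costs a factor at most $(1+\eta)^{a_\infty}$. Now disintegrate $\tilde\mu_N$ along $N$, and combine the integrals over $N$ and $N\backslash H$. The result is $\sum_N\int\varphi\,w_N\,d\bar\mu_N$. Sum over the pieces and let $\eta\to0$. ∎

### 5.5 The corollary

If every $N\Gamma$ is dense, then every $\tilde\mu_N$ is Haar measure on $G$. The limit in (b) then has density $\sum_N\int_{N\backslash H}w_N(hg)\,dh$. By (a) with $f=1$, this is $\alpha(Hg)$.

Let $N\in\mathcal N$. By (5.2), there is a compact $C\subset H$ with $m_H(H_T\cap CN)\gg m_H(H_T)$ for large $T$. For small $c>0$ we have $H_{cT}\cap CN\subset C(N\cap G_T)$ and $m_H(H_{cT})\asymp m_H(H_T)$. So $N$ is dominant. ∎

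## 6. A dense orbit with a mixed limit

Let $G=\mathbb R^4\times\mathrm{SL}_2(\mathbb R)^2$ and $\Gamma=\mathbb Z^4\times\mathrm{SL}_2(\mathbb Z)^2$. Write points of $\mathbb R^4$ as $(x,q)$ with $x\in\mathbb R^3$, and let $|x|$ be the Euclidean norm.

Let $u$ be a one-parameter unipotent subgroup of $\mathrm{SL}_2(\mathbb R)$ fixing an irrational line. Then $u(\mathbb Z)\mathrm{SL}_2(\mathbb Z)$ is dense [DS]. Put
$$H=\{(x,q,u(x_1),u(x_1+q))\}\cong\mathbb R^4,\qquad N_0=\{q=0\}\subset H.$$
Taking integer $(x,q)$ shows that $\overline{H\Gamma}$ contains $\{0\}\times\mathrm{SL}_2(\mathbb R)^2$. Hence $H\Gamma$ is dense.

Let $\rho$ be the sum of the two standard representations and the translation representation of $\mathbb R^4$ on the span of the translates of $q(|x|^2-q^2)$. That span has basis
$$1,\quad x_i,\quad q,\quad qx_i,\quad |x|^2-3q^2,\quad q(|x|^2-q^2).$$
So for any norm, on $H$,
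$$\|\rho(x,q)\|\asymp1+q^2+(1+|q|)\,\big||x|^2-q^2\big|.$$

Thus $|q|\ll\sqrt T$ on $H_T$. The slice at height $q$ has volume $\ll(T/(1+|q|))^{3/2}+T$, with a matching lower bound for $|q|\le c\sqrt T$. Hence $m_H(H_T)\asymp T^{3/2}$, and **both** regions $|q|\le1$ and $|q|\asymp\sqrt T$ carry a positive proportion of the volume.

Also, $|x|\to\infty$ in probability on $H_T$, and the displayed size function is invariant under rotations of $x$. So every linear form that is not a multiple of $q$ tends to infinity in probability.

By (4.2) and Lemma 2.1, a linear form stays bounded in probability on the sectors whose type it annihilates, and tends to infinity in probability on the others. It follows that
$$\mathcal N=\{N_0,H\}.$$

In Theorem 1.1(b), the term of $H$ has a positive continuous density. For the other term, put $L=\mathbb R^3\times\{0\}\times\Delta$, where $\Delta$ is the diagonal copy of $\mathrm{SL}_2(\mathbb R)$. The set $L\Gamma$ is closed and contains $N_0\Gamma$. The set $HL\Gamma$ is null in $G$, because $\dim HL\le7<10$. So the term of $N_0$ is nonzero and singular.

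This dense $\Gamma$-orbit therefore has a limiting distribution with nonzero absolutely continuous and singular parts. In particular, $\mathcal N$ cannot in general be replaced by a single subgroup.
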